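# Speed limit for domain formation in inhomogeneous ferromagnetic dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polar spin-1 condensate amplifies vacuum noise into magnetic domains when its quadratic Zeeman shift $q$ is lowered. For trapped dipolar gases, the rate has been computed numerically for particular geometries and constant $q$. We determine the largest rate that any protocol $q(t)$ can produce, in any trap and for any field orientation, under a bound on the dipolar coupling that $^{87}$Rb satisfies. This rate $\gamma_*$ follows from a Hermitian eigenvalue problem that remains valid for $q<0$, where the Bogoliubov frequencies can be complex. Constant quenches reach it, or come arbitrarily close, and no modulation exceeds it. For the full many-body dynamics in the mean-field limit, we prove that the shortest time needed to flip $N^\theta$ of $N$ spins is asymptotically $\theta\ln N/2\gamma_*$ for every $0<\theta<1$. This time is unchanged by up to $N^\alpha$ thermal phonons, $\alpha<1$. We also evaluate $\gamma_*$ for elongated traps and for wide dipolar pancakes.

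## I. Introduction

A system driven across a symmetry-breaking transition takes time to order. Spinor condensates allow this process to be imaged while the control parameter is varied almost at will. They are therefore a natural setting in which to ask how fast order can be made to appear.

In experiments on $^{87}$Rb [1,2], a condensate is prepared in the unmagnetized $m=0$ state at large $q$. After $q$ is reduced, spin-changing collisions create pairs of $m=\pm1$ atoms, and domains of transverse magnetization grow. Linearized theory describes this as the amplification of zero-point fluctuations by unstable magnons, in both uniform and trapped gases [3,4].

Sau, Leslie, Stamper-Kurn and Cohen [5] combined the trap, the dipole-dipole interaction, non-linearity and temperature in one model. Their simulations showed that the trap slows the growth and that a field normal to the condensate accelerates it. They treated non-linearity in the truncated Wigner approximation, and argued from an estimate and from simulations that thermal phonons matter little. Their Hermitian construction of the modes was restricted to $q>0$, since negative shifts give frequencies that are neither real nor imaginary.

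Later numerical work found trap-induced resonances as a function of $q$ [6], their dependence on field orientation [7], and further details of the trapped spectrum [8]. Modulating $q$ was shown to drive parametric resonances in single-mode condensates [9]. General many-body theorems bound the growth of excitations [10], but their exponential rates come from norms of the interaction and are not sharp. To our knowledge, the optimal rate has been known only for a uniform or single-mode gas, where it equals the pair coupling. In a trap, a modulated $q(t)$ could address many resonances at once and might be expected to beat every constant quench.

We show that it cannot, and we find the optimal rate exactly. Our tools have familiar origins: a Birman–Schwinger reduction, of the kind also used for fluid instabilities [11], and the small-gain argument of control theory [12], which has supplied sufficient stability conditions for quantum systems [13]. The central observation is that the small-gain bound is exact for magnons. This is related to the fact that symmetric perturbations realize the whole pseudospectrum of a complex symmetric matrix [14].

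We first set up the magnon Hamiltonian and derive the Hermitian problem for either sign of $q$. We then treat time-dependent quenches, and extend the result to the non-linear quantum dynamics with thermal phonons. Lastly we evaluate the rate for experimental geometries. The two longer proofs are in the appendices.

## II. Effective Hamiltonian

We set $\hbar=1$. Let $\mathbf P$ be the axis of the quadratic Zeeman shift, static in the Larmor frame. Let $\mathbf D$ be the precession axis and $\beta$ the angle between the two. With the precession-averaged dipolar interaction [5,15],

$$
H=\int\hat\Psi^\dagger\Big(-\frac{\nabla^2}{2M}+V-\mu\Big)\hat\Psi+q(t)\,\mathcal N_m+\frac1{2N}\iint :\!v\,\hat n\,\hat n'+\sum_{i,j}J_{ij}\hat F_i\hat F_j'\!: . \tag{1}
$$

Here $\mathcal N_m$ counts the atoms with $m_P=\pm1$, and primes denote the second spatial argument. The kernels are

$$
v=Nc_0\delta,\qquad J_{ij}=N\Big[c_2\,\delta\,\delta_{ij}+\frac{c_{dd}}2K\,(3D_iD_j-\delta_{ij})\Big],
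$$

with $c_0>0$, $c_2<0$ and $c_{dd}=\mu_0(g_F\mu_B)^2/4\pi$. The Fourier transform of $K$ is $4\pi[(\mathbf D\cdot\hat{\mathbf k})^2-\frac13]$.

The normalized polar condensate $\psi>0$ has density $n_0=N\psi^2$ and obeys $h\psi=0$, where

$$h=-\nabla^2/2M+V+v*\psi^2-\mu\ge0 .$$

Choose orthogonal axes $a,b$ perpendicular to $\mathbf P$, with $D_b=0$. Let $\hat\phi_j$, $j=a,b$, annihilate an atom in the spin state $f_j|m_P=0\rangle$, where $f_j$ is a spin-1 matrix. Then $\hat F_j=\hat\Psi_0^\dagger\hat\phi_j+\text{h.c.}$, while $\hat F_P$ is bilinear in the $\hat\phi$'s. Substituting $\hat\Psi_0=\sqrt N\psi+\hat\eta$ gives, exactly,

$$
H=\text{const}+H_2+N^{-1/2}H_3+N^{-1}H_4, \tag{2}
$$

where $H_n$ has degree $n$ in $\hat\eta$ and $\hat\phi_j$.

Since $J_{ab}=0$, the phonons $\hat\eta$ and the two magnon polarizations decouple in $H_2$. Each polarization evolves by

$$
i\partial_t\phi=(h+q(t))\phi-W(\phi+\bar\phi),\qquad W=\sqrt{n_0}\;g_j(-i\nabla)\sqrt{n_0}, \tag{3}
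$$

$$
g_b=|c_2|+2\pi c_{dd}\big[(\mathbf D\cdot\hat{\mathbf k})^2-\tfrac13\big],\qquad g_a=|c_2|+2\pi c_{dd}(1-3\sin^2\beta)\big[(\mathbf D\cdot\hat{\mathbf k})^2-\tfrac13\big]. \tag{4}
$$

Both $g_j$ are at least $|c_2|-8\pi c_{dd}/3$. Hence $W\ge0$ for every trap and orientation if

$$
c_{dd}\le 3|c_2|/8\pi\approx0.119\,|c_2| . \tag{5}
$$

The $^{87}$Rb parameters of Ref. [5] give $c_{dd}/|c_2|$ between $0.08$ and $0.11$.

Sections III and IV use only that $h$ is real and self-adjoint and that $W$ is real, bounded and non-negative. They therefore apply equally in three dimensions and after reduction to two. We write $w=\|W\|$ and treat one polarization at a time.

## III. Quantum dynamics for either sign of the Zeeman shift

For constant $q$ and $\gamma>0$, define the Hermitian operator

$$
T(q,\gamma)=W^{1/2}\,\frac{2(h+q)}{(h+q)^2+\gamma^2}\,W^{1/2}, \tag{6}
$$

and let $\tau(q,\gamma)$ be the top of its spectrum.

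The function $e^{\gamma t}u$ solves Eq. (3) exactly when

$$
(h+q-i\gamma)u=2W\operatorname{Re}u . \tag{7}
$$

Inverting the left side and taking the real part shows that $y=W^{1/2}\operatorname{Re}u$ satisfies $Ty=y$. By Eq. (7), $y\ne0$ if $u\neq0$. Conversely, a real solution of $Ty=y$ gives the mode

$$
u=2(h+q-i\gamma)^{-1}W^{1/2}y . \tag{8}
$$

Thus the non-oscillating unstable modes correspond to unit eigenvalues of $T$, whatever the sign of $q$.

The function $\tau$ is continuous and at most $w/\gamma$. Let $\gamma_0(q)$ be the largest root of $\tau(q,\gamma)=1$, or zero if there is none. Then $\tau(q,\gamma)\ge1$ implies $\gamma\le\gamma_0(q)$. We define

$$
\gamma_*=\sup_q\gamma_0(q)\le w . \tag{9}
$$

To control all other solutions, introduce

$$
B(z)=W^{1/2}(h-W-z)^{-1}W^{1/2},\qquad B_0(z)=W^{1/2}(h-z)^{-1}W^{1/2}.
$$

The resolvent identity gives $(1+B)(1-B_0)=(1-B_0)(1+B)=1$, so $B(1-B_0)=B_0$. At $z=-q+i\gamma$ we have $B_0+B_0^\dagger=T$, and therefore

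$$
(1-B_0)^\dagger\,(1-B^\dagger B)\,(1-B_0)=1-T(q,\gamma).
$$

Because $1-B_0$ is invertible,

$$
\|B(-q+i\gamma)\|\le1\iff\tau(q,\gamma)\le1, \tag{10}
$$

and the same holds with strict inequalities.

In a confining trap with $W\neq0$, $B$ has poles on the real axis, so $\gamma_*>0$. We assume $\gamma_*>0$ from now on.

Consider next an oscillating mode $\phi=u_1e^{-i\omega t}+\bar u_2e^{i\bar\omega t}$, with $\omega=\Omega+i\gamma$ and $\gamma>0$. Equation (3) gives

$$
W^{1/2}u_1=B(\omega-q)W^{1/2}u_2,\qquad W^{1/2}u_2=B(-\omega-q)W^{1/2}u_1 .
$$

These vectors cannot vanish, because $h-W$ has real spectrum. One of the two operators must therefore have norm at least one. Using $\|B(\bar z)\|=\|B(z)\|$ and Eq. (10), we find

$$
\gamma\le\max\{\gamma_0(q-\Omega),\,\gamma_0(q+\Omega)\}\le\gamma_* . \tag{11}
$$

Every complex mode is thus matched or outgrown by a non-oscillating instability at a displaced value of $q$.

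## IV. Time-dependent quenches

Let $q(t)$ be any real, locally integrable function. Define the gain $\mathcal G(t)$ as the supremum of $\|\phi(t)\|/\|\phi(0)\|$ over solutions of Eq. (3). The Heisenberg fields obey the same linear equation. Hence $\mathcal G^2$ is the largest factor by which the vacuum variance of a field quadrature is amplified. In particular, it bounds the amplification of every spatial component of the transverse magnetization.

Our main result for the linear dynamics is that, *for every $t\ge0$,*

$$
\boxed{\;e^{2\gamma_*t}\le\sup_{q=\text{const}}\mathcal G^2(t)\le\sup_{q(\cdot)}\mathcal G^2(t)\le1+30\,\frac{w}{\gamma_*}(1+2wt)^2\,e^{2\gamma_*t}.\;} \tag{12}
$$

No restriction is placed on the amplitude or bandwidth of the modulation.

For the lower bound, fix $q$ with $\gamma=\gamma_0(q)>0$. There are real unit vectors $y_n$ with $(T-1)y_n\to0$. The vectors $u_n$ given by Eq. (8) satisfy Eq. (7) up to the residual $2W^{1/2}(1-T)y_n\to0$. Their norms stay away from zero, since $W^{1/2}\operatorname{Re}u_n=Ty_n$. Duhamel's formula then gives $\mathcal G(t)\ge e^{\gamma_0(q)t}$, and we take the supremum over $q$.

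For the upper bound, set

$$b(\gamma)=\sup_{E\in\mathbb R}\|B(E+i\gamma)\|\le w/\gamma .$$

Equations (9) and (10) give $b(\gamma_*)\le1$, and clearly $b(\gamma_*+2w)\le\frac12$. Since $B$ is analytic and bounded between these two lines, Hadamard's three-lines theorem yields

$$
b(\gamma_*+\delta)\le2^{-\delta/2w}\le1-\frac{\delta}{4w},\qquad0<\delta\le2w . \tag{13}
$$

Now put $\Theta(t)=\int_0^tq$, $u=e^{i\Theta}\phi$, $A=h-W$ and $y=W^{1/2}u$. Equation (3) becomes $i\dot u=Au-e^{2i\Theta}W\bar u$, so

$$
y(t)=W^{1/2}e^{-iAt}u(0)+i\int_0^tW^{1/2}e^{-iA(t-s)}W^{1/2}\,e^{2i\Theta(s)}\bar y(s)\,ds . \tag{14}
$$

The protocol enters only through a phase. It therefore drops out of the norm

$$\|y\|_\gamma^2=\int_0^te^{-2\gamma s}\|y(s)\|^2ds .$$

The convolution kernel in Eq. (14) has Fourier–Laplace transform $B(z)$. By Plancherel's theorem,

$$
\|y\|_\gamma\le\sqrt{w/2\gamma}\;\|u(0)\|+b(\gamma)\|y\|_\gamma .
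$$

The equation for $u$ also gives $\frac d{dt}\|u\|^2\le2\|y\|^2$. For every $\gamma>\gamma_*$ we obtain

$$
\mathcal G^2(t)\le1+\frac{w\,e^{2\gamma t}}{\gamma\,[1-b(\gamma)]^2}. \tag{15}
$$

Choose $\gamma=\gamma_*+2w/(1+2wt)$. Equation (13) and $4e^2<30$ then give Eq. (12).

Two consequences will be needed below. First, the three-lines argument can start from any line on which $b\le1$. This gives the variational characterization

$$
\gamma<\gamma_*\iff\tau(q,\gamma)>1\ \text{for some }q . \tag{16}
$$

Second, suppose that $W$ is compact. Then $\|B(E+i\gamma)\|\to0$ as $|E|\to\infty$, locally uniformly in $\gamma>0$. The supremum in Eq. (9) is therefore attained at some $q_*$. Since $T$ is also compact, a normalizable mode $e^{\gamma_*t}u$ exists at $q=q_*$.

## V. Non-linearity and finite temperature effects

The time needed to form domains grows as $\ln N$, so the validity of Bogoliubov theory at fixed times is not enough for our purpose. We now show that the speed limit holds for the exact dynamics generated by Eq. (1). From here on, $\gamma_*$ is the larger of the rates of the two polarizations.

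We take $N\to\infty$ with a fixed confining trap and fixed bounded kernels $v$ and $J$. We require that $v$ have a non-negative Fourier transform and that $W\ge0$ for both polarizations. Smoothing the kernels of Sec. II with a Gaussian of any fixed width meets these conditions. The operators $W$ are then Hilbert–Schmidt, so $q_*$ exists.

The initial state contains no magnons. The state of the phonons is arbitrary, pure or mixed, provided that all moments of their number are finite and

$$
\Big\langle\int\hat\eta^\dagger\hat\eta\Big\rangle\le N^\alpha,\qquad0\le\alpha<1 .
$$

Fix $0<\theta<1$ and $0<\epsilon\le[1-\max(\alpha,\theta)]/7$, and let

$$
t_N=\frac{\theta\ln N}{2\gamma_*}. \tag{17}
$$

Appendix A proves the following two statements.

*(i) For every protocol and every $t\le t_N$,*

$$
\operatorname{Prob}\big[\mathcal N_m(t)>N^{\theta+2\epsilon}\big]\le CN^{-\epsilon}, \tag{18}
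$$

*with $C$ independent of $N$, $t$ and the protocol.*

*(ii) For the constant quench $q=q_*$,*

$$
\operatorname{Prob}\big[\mathcal N_m(t_N)<N^{\theta-\epsilon}\big]\to0 . \tag{19}
$$

*Moreover, the amplified quadrature $X$, normalized to unit vacuum variance, is such that $e^{-\gamma_*t_N}X(t_N)$ converges in distribution to a standard Gaussian.*

To leading order, $t_N$ is thus the shortest time in which $N^\theta$ magnons can be produced. A macroscopic magnetization requires of order $N$ magnons, so no protocol creates one before $[1-o(1)]\ln N/2\gamma_*$.

Statement (ii) also shows that the phonons change neither the rate nor the variance of the seed. This holds even when they outnumber the magnons throughout the evolution. In this limit, it proves the insensitivity to kinetic temperature argued for in Ref. [5].

## VI. Results for experimental geometries

We return to the linear theory with unsmoothed interactions.

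### A. Effect of the trap

Take $c_{dd}=0$ and a condensate uniform along $z$, as in the geometry simulated in Ref. [5]. The axial kinetic energy $k_z^2/2M$ simply adds to $q$. Hence

$$\tau(q,\gamma)=\sup_{q'\ge q}\tau_\perp(q',\gamma),$$

where $\tau_\perp$ refers to the transverse problem. It follows that $\gamma_0(q)$ never decreases as $q$ is lowered. If the transverse optimum is attained at $q_*$, then

$$
\gamma_0(q)=\gamma_*\qquad\text{for all }q\le q_* . \tag{20}
$$

By Eq. (12), this is the exact growth exponent, with oscillating modes included.

The plateau accounts for the weak $q$ dependence found numerically in Ref. [5], and it extends to all negative $q$. A loss of gain at negative $q$ was observed in Ref. [2] and computed for a finite trap in Ref. [6]. Within the linear contact theory, transverse confinement alone cannot cause it.

The height of the plateau can also be found. In the two-dimensional Thomas–Fermi model,

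$$W=w_0(1-x^2/R^2)_+ ,$$

and the potential $\psi''/2M\psi$ in $h$ is $O(R^{-2})$ for $|x|\le R/2$. Let $\ell=(2Mw_0)^{-1/2}$. Appendix B shows that, as $R/\ell\to\infty$, the optimum $q_*$ exists and tends to $w_0$, and that

$$
\gamma_*=w_0\Big[1-\big(2^{1/3}\nu_0+o(1)\big)\Big(\frac\ell R\Big)^{4/3}\Big]. \tag{21}
$$

Here $\nu_0\approx0.57$ is the minimum over $\varrho$ of the lowest eigenvalue $\nu(\varrho)$ of Montgomery's operator $-\partial_s^2+(s^2/2-\varrho)^2$ [16].

For $w_0=2\pi\times8$ Hz and $R=20\,\mu$m, we have $\ell=2.7\,\mu$m. The leading correction then lowers the rate by 5%, and no Zeeman protocol can recover this loss.

### B. Effect of the field orientation

Consider a pancake with a fixed normalized profile $\xi(y)$ and column density $n_{2D}\rho(\mathbf r)$, where $\rho\le1$. Let $\chi$ be the angle between $\mathbf D$ and the normal, and put $\bar n=n_{2D}\int\xi^4dy$.

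Projecting on $\xi$ gives $W=\sqrt\rho\,w_j(-i\nabla)\sqrt\rho$. Here $w_j/\bar n$ is the average of $g_j$ over $k_y$, with weight proportional to $|\widehat{\xi^2}(k_y)|^2$. The weight is even, so this average replaces $(\mathbf D\cdot\hat{\mathbf k})^2$ in Eq. (4) by

$$
(1-s)\cos^2\chi+s\,(\mathbf D\cdot\mathbf k/k)^2,\qquad s(k)=\Big\langle\frac{k^2}{k^2+k_y^2}\Big\rangle, \tag{22}
$$

where $\mathbf k$ now lies in the plane. For any profile, $s$ increases from 0 to 1. Expression (22) therefore has supremum $\max(\cos^2\chi,\sin^2\chi)$ and infimum 0.

Now widen the trap, so that $\rho\to1$ and the potential in $h$ tends to zero, uniformly on bounded sets. Broad wave packets of momentum $\mathbf k\neq0$ become approximate eigenvectors of both $h$ and $W$. Using them as trial vectors in Eq. (6) gives

$$
\liminf\tau(q,\gamma)\ge\frac{2w_j(\mathbf k)\,e_k}{e_k^2+\gamma^2},\qquad e_k=\frac{k^2}{2M}+q .
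$$

If $q$ is chosen so that $e_k=w_j(\mathbf k)$, the right side exceeds one for all $\gamma<w_j(\mathbf k)$. On the other hand, Eq. (9) gives $\gamma_*\le\sup_{j,\mathbf k}w_j(\mathbf k)$ at every trap size. Taking this supremum with Eqs. (4) and (22), we obtain

$$
\gamma_*\to\bar n\Big\{|c_2|+2\pi c_{dd}\Big[\max(\cos^2\chi,\ \sin^2\chi,\ \sin^2\beta)-\frac13\Big]\Big\}. \tag{23}
$$

Dipolar interactions thus raise the optimal rate of a wide pancake for every orientation. For $\mathbf D\parallel\mathbf P$, the enhancement is smallest at $\chi=45^\circ$. For $\mathbf D\perp\mathbf P$, it takes its largest value $4\pi\bar nc_{dd}/3$ at every tilt. This is a third or more of the contact rate in $^{87}$Rb.

In particular, in-plane and normal fields have the same optimal rate in this limit. The advantage of the normal field found in Ref. [5] reflects the positive $q$ used there. For $\mathbf D\parallel\mathbf P$, the in-plane optimum requires wavelengths much shorter than the thickness, and hence negative $q$.

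## VII. Conclusion

A single Hermitian operator, Eq. (6), fixes the fastest spin amplification available in a trapped dipolar condensate. It gives the non-oscillating modes for either sign of $q$, bounds the complex ones, and sets a sharp limit on all time-dependent quenches. The limit persists in the exact many-body dynamics and is insensitive to a sub-extensive phonon population.

The many-body result assumes mean-field scaling at a fixed interaction range. It does not cover a finite thermal fraction, or the final saturation from $N^{1-o(1)}$ magnons to a fixed fraction of $N$. The linear result applies directly to contact interactions. It could be tested by comparing modulated and constant quenches in the same trap, which requires no precise knowledge of $c_2$.

## Appendix A: Many-body bounds

Let

$$\mathcal M_1=\mathcal N_m+1,\qquad \mathcal M_0=\int\hat\eta^\dagger\hat\eta+1,\qquad \mathcal M=\mathcal M_0+\mathcal M_1,$$

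and $H'=N^{-1/2}H_3+N^{-1}H_4$. Positive constants $c,C$ do not depend on $N$, $t$ or the protocol. Mixed states are treated by purification.

We use two standard facts about normal-ordered monomials whose kernels are bounded operators [17]. First, a monomial $O$ with $r$ magnon and $s$ phonon fields obeys

$$
|\langle\Phi,O\Phi'\rangle|\le C\,\|\mathcal M_1^{r/4}\mathcal M_0^{s/4}\Phi\|\;\|\mathcal M_1^{r/4}\mathcal M_0^{s/4}\Phi'\| . \tag{A1}
$$

Second, a commutator of two such monomials is a finite sum of such monomials, each obtained by at least one contraction.

Both $H_3$ and $H_4$ are sums of monomials of this type. By Eq. (1), any of their terms that contains a magnon field contains at least two. Such a term has at most one phonon field in $H_3$ and at most two in $H_4$.

Derivatives below are taken in the interaction picture of the one-body terms $h$ and $q(t)$, on vectors with finite moments of $\mathcal M$. Conservation of atom number keeps the state $\Psi(t)$ in this class.

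### 1. Quadratic evolution

By Eq. (15), the magnon solution map from time $t$ to time $s\ge t$ has norm at most $Ce^{\gamma'(s-t)}$ for any $\gamma'>\gamma_*$. Its antilinear part obeys the same bound in Hilbert–Schmidt norm. This follows from Duhamel's formula about the unitary flow of $h+q$, since $W$ is Hilbert–Schmidt.

The phonon map obeys both bounds with any positive exponent. Indeed, its eigenvalue equations are

$$\lambda f_1=hf_2,\qquad \lambda f_2=-(h+2\psi v\psi)f_1,$$

where both $h$ and $h+2\psi v\psi$ are non-negative. They imply $\lambda^2|\langle f_1,f_2\rangle|^2\le0$. If $\langle f_1,f_2\rangle=0$, then $hf_2=0$, which forces $\lambda=0$. All eigenvalues are therefore imaginary. A compact perturbation of a skew-adjoint generator with no eigenvalue in the right half-plane has growth bound at most zero [18].

### 2. Lyapunov operators

Let $U_2(s,t)$ be the propagator of $H_2$. Put $\sigma_1=(1+\epsilon)\gamma_*$ and $\sigma_0=\epsilon\gamma_*$, and for $l=0,1$ define

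$$
\Lambda_l(t)=\int_t^\infty e^{-2\sigma_l(s-t)}\,U_2(s,t)^\dagger\mathcal M_l\,U_2(s,t)\,ds .
$$

By step 1, these are quadratic operators with uniformly bounded kernels. They commute, since they act on different fields. They satisfy

$$
\partial_t\Lambda_l+i[H_2,\Lambda_l]=2\sigma_l\Lambda_l-\mathcal M_l, \tag{A2}
$$

$$
c\mathcal M_l\le\Lambda_l\le C\mathcal M_l,\qquad\mathcal M_l^2\le C\Lambda_l^2 . \tag{A3}
$$

Equation (A2) follows by differentiation, and the upper bound on $\Lambda_l$ from Eq. (A1). For the lower bound, only the pair terms contribute to $[H_2,\mathcal M_l]$. Hence $\pm i[H_2,\mathcal M_l]\le C\mathcal M_l$, and $U_2^\dagger\mathcal M_lU_2\ge e^{-C(s-t)}\mathcal M_l$.

For the last inequality, put $S=\mathcal M_l^{1/2}$ and use

$$\Lambda_l\mathcal M_l+\mathcal M_l\Lambda_l=2S\Lambda_lS+[S,[S,\Lambda_l]].$$

The double commutator is bounded, because pair terms between occupations $n$ and $n+2$ have norm $O(n+1)$ and acquire a factor at most $1/(n+1)$. Thus

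$$2c\|\mathcal M_l\Phi\|^2\le2\|\Lambda_l\Phi\|\,\|\mathcal M_l\Phi\|+C\|\Phi\|^2 .$$

Together with $\|\Phi\|\le\|\mathcal M_l\Phi\|$ and $c\|\Phi\|\le\|\Lambda_l\Phi\|$, this proves Eq. (A3).

By Nelson's commutator theorem, $\Lambda_l$ is self-adjoint on the domain of $\mathcal M_l$. Its iterated commutators with $\mathcal M_l$ are $\mathcal M_l$-bounded, so the resolvents used below preserve finite moments.

### 3. Proof of (i)

Set $L_1=N^\epsilon e^{2\sigma_1t}$ and $L_0=N^{1-5\epsilon}e^{2\sigma_0t}$. For $t\le t_N$,

$$L_1\le N^{\theta+2\epsilon}\le L_0\le N^{1-4\epsilon}.$$

Define

$$
Z=\frac{\Lambda_1}{L_1}+\frac{\Lambda_0}{L_0},\qquad Z_0=\frac{\mathcal M_1}{L_1}+\frac{\mathcal M_0}{L_0}.
$$

Then $\mathcal M/N\le N^{-4\epsilon}Z_0$, and Eq. (A3) gives $Z_0\le CZ$ and $Z_0^2\le CZ^2$. By Eq. (A2),

$$\dot Z\equiv\partial_tZ+i[H,Z]=-Z_0+i[H',Z].$$

Equation (A1), with the count of phonon fields above, gives

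$$\pm i[H',\Lambda_1]\le C\mathcal M_1\big(\sqrt{\mathcal M/N}+\mathcal M/N\big).$$

For $\Lambda_0$ the same bound holds with the prefactor $\mathcal M$ in place of $\mathcal M_1$. Since $\mathcal M/L_0\le Z_0$,

$$
\pm i[H',Z]\le CZ_0\big(\sqrt{\mathcal M/N}+\mathcal M/N\big)\le CN^{-2\epsilon}(Z+Z^2). \tag{A4}
$$

Now let $p(t)=\langle Z/(1+Z)\rangle$. Because $(Z+Z^2)/(1+Z)^2=Z/(1+Z)$, this quantity obeys a closed inequality:

$$
\dot p=\big\langle(1+Z)^{-1}\dot Z\,(1+Z)^{-1}\big\rangle\le CN^{-2\epsilon}p .
$$

Initially $p\le\langle Z\rangle\le CN^{-\epsilon}$. As $t_N=O(\ln N)$, we have $p\le CN^{-\epsilon}$ throughout $[0,t_N]$.

The function $x/(1+x)$ is operator monotone, and $Z\ge c\mathcal M_1/L_1$. Markov's inequality therefore gives $\operatorname{Prob}[\mathcal M_1>L_1]\le Cp$, which proves Eq. (18).

### 4. Proof of (ii)

Let $e^{\gamma_*t}u$ be the mode at $q_*$, with $\|u\|=1$. By time reversal, $e^{-\gamma_*t}\bar u$ also solves Eq. (3). The pairing $\operatorname{Im}\langle\phi_1,\phi_2\rangle$ of two solutions is conserved. Hence the quadrature

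$$X=-i\int(u\hat\phi-\bar u\hat\phi^\dagger)$$

satisfies $i[H_2,X]=\gamma_*X$. For fixed real $\kappa$, the unitary $\mathcal E=\exp(i\kappa e^{-\gamma_*t}X)$ then obeys $\partial_t\mathcal E+i[H_2,\mathcal E]=0$.

Put $\Phi=(1+Z)^{-1}\Psi$. Then $\|\Phi-\Psi\|\le\sqrt p$ and $\|(1+Z_0)\Phi\|\le C$. Since $\pm\dot Z\le C(Z+Z^2)$, we also have

$$
\|(\partial_t+iH)\Phi\|=\|(1+Z)^{-1}\dot Z(1+Z)^{-1}\Psi\|\le C\sqrt p .
$$

Consequently

$$
\Big|\frac d{dt}\langle\Phi,\mathcal E\Phi\rangle\Big|\le C\sqrt p+|\langle\mathcal E^\dagger\Phi,Y\Phi\rangle|,\qquad Y=\mathcal E^\dagger H'\mathcal E-H' .
$$

In each term of $Y$, at least one magnon field of $H'$ has been replaced by a function of norm $O(e^{-\gamma_*t})$. The weights $\mathcal M_1^{r/2}\mathcal M_0^{s/2}$ of these terms, including their coefficients, are at most

$$
Ce^{-\gamma_*t}\mathcal M_1^{1/2}\big(\sqrt{\mathcal M/N}+\mathcal M/N\big)\le CN^{-\epsilon}(1+Z_0)^2 .
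$$

Here we used $\mathcal M_1\le L_1Z_0$ and $e^{-\gamma_*t}\sqrt{L_1}\le N^\epsilon$.

A bounded displacement changes $\|(1+Z_0)\Phi\|$ by at most a constant factor. Equation (A1) therefore gives $|\langle\mathcal E^\dagger\Phi,Y\Phi\rangle|\le CN^{-\epsilon}$. Integrating from the magnon vacuum,

$$
\langle\Psi,\mathcal E\Psi\rangle_{t_N}=e^{-\kappa^2/2}+O(N^{-\epsilon/2}\ln N).
$$

Lévy's continuity theorem now gives the Gaussian limit.

Finally, let $L=N^{\theta-\epsilon}+1$. Since $X^2\le4\mathcal M_1$ and $e^{2\gamma_*t_N}=N^\theta\gg L$,

$$
\operatorname{Prob}[\mathcal M_1\le L]\le5\big\langle(1+4\mathcal M_1/L)^{-1}\big\rangle\le5\big\langle(1+X^2/L)^{-1}\big\rangle\to0 .
$$

This proves Eq. (19).

## Appendix B: Growth rate in a wide Thomas–Fermi trap

Use units $w_0=\ell=1$, and write $p=-i\partial_x$. Then $h=p^2+U\ge0$, with $|U|\le CR^{-2}$ for $|x|\le R/2$. Put $\delta=1-\gamma$ and $E=\gamma-q$.

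For a trial vector $y$ supported in $|x|<R$, let

$$f=W^{1/2}y,\qquad u=(h+q-i\gamma)^{-1}f,\qquad g=(h-E)u,$$

so that $f=g+(1-i)\gamma u$. Using the identity

$$\frac{2\gamma e}{e^2+\gamma^2}=1-\frac{(e-\gamma)^2}{e^2+\gamma^2}$$

with $e=h+q$, the condition $\langle y,Ty\rangle>\|y\|^2$ becomes

$$
\|g\|^2+\gamma\int\frac{1-W}{W}|f|^2<\delta\,\|f\|^2 . \tag{B1}
$$

We compare this with an operator on the whole line. Fourier transformation and rescaling give

$$
\inf\operatorname{spec}\Big[\tfrac12(p^2-E)^2+\frac{x^2}{R^2}\Big]=2^{1/3}R^{-4/3}\,\nu\big(2^{-2/3}R^{2/3}E\big). \tag{B2}
$$

The function $\nu$ has minimum $\nu_0$ and diverges at $\pm\infty$ [16]. Set $\lambda_0=2^{1/3}\nu_0$ and $\delta=\lambda R^{-4/3}$, with $\lambda>0$ fixed.

*Lower bound on $\gamma_*$.* Take $u=u_0(xR^{-1/3})$, with $u_0$ smooth and compactly supported, and $E=E_0R^{-2/3}$. As $R\to\infty$, Eq. (B1) reduces to

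$$\tfrac12\|(p^2-E_0)u_0\|^2+\|xu_0\|^2<\lambda\|u_0\|^2 .$$

This can be satisfied for any $\lambda>\lambda_0$. By Eq. (16), $\gamma_*>1-\lambda R^{-4/3}$ for large $R$.

*Upper bound on $\gamma_*$.* Suppose that Eq. (B1) holds along a sequence $R\to\infty$, and normalize $\|u\|=1$. Then $\|g\|=O(\sqrt\delta)$ and $\|f\|\to\sqrt2$.

Fix $0<\varepsilon\le\frac14$ and let $m=\min(|x|/R,\varepsilon)$. We have $(1-W)/W\ge m^2$ and $\sqrt2\gamma\|mu\|\le\|mf\|+\varepsilon\|g\|$. Therefore

$$
\tfrac12\|g\|^2+\|mu\|^2\le\delta\,[1+C\varepsilon+o(1)]. \tag{B3}
$$

In particular, the squared norm of $u$ on $|x|\ge\varepsilon R/4$ is at most $C_\varepsilon\delta$.

Let $\tilde u=\zeta(x/\varepsilon R)\,u$, where $0\le\zeta\le1$ is smooth, equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Then $\|\tilde u\|\to1$ and $\|x\tilde u\|\le R\|mu\|$.

Test the equation $-u''=g+(E-U)u$ against $\bar u$ times a squared cutoff supported in $\varepsilon R/4\le|x|\le2\varepsilon R$. This bounds $\int|u'|^2$ by $C_\varepsilon(1+|E|)\delta$ on the region where $\zeta$ varies. Hence

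$$
\|(p^2-E)\tilde u\|\le\|g\|+C_\varepsilon\Big[\frac{\sqrt{(1+|E|)\delta}}R+R^{-2}\Big]. \tag{B4}
$$

We next show that $|E|\le R$. The case $E<-R$ is impossible, since $h\ge0$ would give $\|g\|\ge R$. For $E>0$ we use

$$
\sqrt E\,\|\tilde u\|^2\le C\,\|(p^2-E)\tilde u\|\,\|x\tilde u\| . \tag{B5}
$$

To prove it, split momentum space at $|p^2-E|=\Delta$, with $\Delta=2\|(p^2-E)\tilde u\|/\|\tilde u\|$. The outer region carries at most a quarter of $\|\tilde u\|^2$. The inner region has length at most $C\Delta/\sqrt E$, and the squared Fourier amplitude is at most $C\|\tilde u\|\|x\tilde u\|$. Combining these gives Eq. (B5).

If $E>R$, Eqs. (B3)–(B5) give $\sqrt E\le C_\varepsilon\delta(R+\sqrt E)$, which is false for large $R$.

Thus $|E|\le R$, and the bracket in Eq. (B4) is $o(\sqrt\delta)$. Equations (B2)–(B4) now give

$$
2^{1/3}\nu\big(2^{-2/3}R^{2/3}E\big)\le\lambda\,[1+C\varepsilon+o(1)].
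$$

Since $\varepsilon$ is arbitrary, $\lambda\ge\lambda_0$. With Eq. (16) and the lower bound, this proves Eq. (21).

The last inequality also confines all nearly optimal $E$ to an interval of size $O(R^{-2/3})$ about zero. By continuity of $\tau$, the optimum is attained, at $q_*=1+O(R^{-2/3})$.

## References

[1] L. E. Sadler *et al.*, Nature **443**, 312 (2006).

[2] S. R. Leslie *et al.*, Phys. Rev. A **79**, 043631 (2009); arXiv:0806.1553.

[3] A. Lamacraft, Phys. Rev. Lett. **98**, 160404 (2007).

[4] H. Saito, Y. Kawaguchi and M. Ueda, Phys. Rev. A **75**, 013621 (2007); G. I. Mias, N. R. Cooper and S. M. Girvin, Phys. Rev. A **77**, 023616 (2008); M. Baraban *et al.*, arXiv:0807.1280.

[5] J. D. Sau, S. R. Leslie, D. M. Stamper-Kurn and M. L. Cohen, arXiv:0904.1199.

[6] C. Klempt *et al.*, Phys. Rev. Lett. **103**, 195302 (2009); arXiv:0902.2058.

[7] F. Deuretzbacher *et al.*, Phys. Rev. A **82**, 053608 (2010); arXiv:1005.2011.

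[8] C.-M. Schmied *et al.*, arXiv:1905.03069; W. Wills, D. Blume and Q. Guan, arXiv:2604.16732.

[9] T. M. Hoang *et al.*, Nat. Commun. **7**, 11233 (2016); B. Evrard *et al.*, Phys. Rev. A **100**, 023604 (2019).

[10] I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009); M. Lewin, P. T. Nam and B. Schlein, arXiv:1307.0665; M. G. Ginzburg, S. Rademacher and G. De Palma, arXiv:2602.16658.

[11] Z. Lin, SIAM J. Math. Anal. **35**, 318 (2003).

[12] G. Zames, IEEE Trans. Autom. Control **11**, 228 (1966); D. Hinrichsen and A. J. Pritchard, Syst. Control Lett. **8**, 105 (1986).

[13] I. R. Petersen, V. Ugrinovskii and M. R. James, arXiv:1203.2676.

[14] S. M. Rump, Linear Algebra Appl. **413**, 567 (2006).

[15] Y. Kawaguchi, H. Saito and M. Ueda, Phys. Rev. Lett. **98**, 110406 (2007); R. W. Cherng and E. Demler, Phys. Rev. Lett. **103**, 185301 (2009).

[16] R. Montgomery, Commun. Math. Phys. **168**, 651 (1995); B. Helffer, Colloq. Math. **118**, 391 (2010).

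[17] Z. Ammari and F. Nier, Ann. Henri Poincaré **9**, 1503 (2008), Sec. 2.

[18] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Secs. IV.2 and V.3.
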